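\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ot}{\otimes}
\newcommand{\PP}{\mathbb{P}^{m-1}}
\newcommand{\wA}{\widetilde{A}}

\title[Rank and support varieties]
{A Short Proof of the Avrunin--Scott Theorem for Quantum Elementary
Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Pevtsova and Witherspoon that
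rank and support varieties agree for finitely generated modules over a tensor
product of Taft algebras. Membership of a point in either variety is detected
by a vector space with a square-zero operator. We compare the two tests by
removing one variable at a time, until they visibly coincide. The analogue of
Dade's Lemma, on which the original proof depends, is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Two varieties are attached to a module for an elementary abelian $p$-group in
characteristic $p$. The {\it support variety}, which has its origin in work of
Quillen \cite{Q}, is cut out by an annihilator ideal in the cohomology ring.
The {\it rank variety}, due to Carlson \cite{C}, records the cyclic shifted
subgroups over which the module fails to be free. Avrunin and Scott \cite{AS}
confirmed Carlson's conjecture that the two agree.

Pevtsova and Witherspoon carried this result over to a tensor product $A$ of
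$m$ Taft algebras \cite[Thm.~5.6]{PW}. Their proof has three main ingredients.
One is an analogue of Dade's Lemma, established by a delicate argument in rank
two followed by a spectral sequence. Another is the determination of the support
varieties of certain periodic modules, which rests on a second spectral
sequence and a $q$-multinomial computation. The last is the use of Carlson's
modules $L_\zeta$ to cut a support variety down to a point. Bergh and Erdmann
\cite{BE} proved the corresponding theorem for the rank varieties of quantum
complete intersections introduced in \cite{BEH}. They follow a similar plan,
with all three ingredients, within the theory of varieties defined by
Hochschild cohomology.

Commutative algebra suggests a different route. Avramov \cite{Av} and Avramov
and Buchweitz \cite{AB} described support varieties over a complete
intersection by means of intermediate hypersurfaces, where Eisenbud's matrix
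factorizations \cite{E} are available. Avramov and Iyengar \cite{AI} derived
explicit equations from a factorization and gave applications to rank
varieties of elementary abelian groups. Negron and Pevtsova \cite{NP} extended
the hypersurface description of support to a large class of Hopf algebras, and
Courts \cite{Co} used it, with matrix factorizations, to reduce the computation
of support for bosonized quantum complete intersections to linear algebra.

In this paper we prove the theorem of Pevtsova and Witherspoon in full
(Theorem~\ref{thm:main}), with none of the three ingredients above. A point
$\ul$ determines two matrix factorizations of
$\sum\lambda_i^\ell X_i^\ell$. Evaluated on a module $M$, they become two
spaces with square-zero operators, $T_{\ul}(M)$ and $K_{\ul}(M)$. The first
detects the rank variety by inspection. The second detects the support variety,
since it is a specialization of the standard cochain complex
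(Proposition~\ref{prop:support}). To compare them, we take a syzygy of $M$ over
a hypersurface and reduce it modulo one of the variables. This does not affect
the acyclicity of either space (Lemma~\ref{lem:reduce}), and once a single
variable is left the two tests are the same.

The space $K_{\ul}(M)$ and Proposition~\ref{prop:support} belong to the circle
of ideas in \cite{AB,AI,NP,Co}, and we claim no novelty for them. Passing to a
syzygy and dividing by a regular element is also a familiar device of
commutative algebra. What we add is the observation that this device can be
applied to both spaces at once, because each variable, multiplied by a
suitable group element, commutes with every shifted subgroup
(Lemma~\ref{lem:tau}(ii)). From \cite{PW} we take only the definitions. The
proof needs the $q$-binomial theorem, Nakayama's Lemma, and basic facts on
resolutions and cup products.

\vspace{.1in}

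We fix integers $m\geq 1$ and $\ell\geq 2$, an algebraically closed field $k$,
and a primitive $\ell$th root of unity $q\in k$. In particular $\ell\neq 0$ in
$k$. Modules are left modules, and unadorned tensor products are over $k$.

\section{Quantum cyclic shifted subgroups}

Let $G=(\mathbb Z/\ell\mathbb Z)^m$, with generators $g_1,\dots,g_m$, and let
$R=k[X_1,\dots,X_m]$. Form the skew group algebra $\wA=R\rtimes G$ with
relations $g_iX_j=q^{\delta_{ij}}X_jg_i$. The elements $X_i^\ell$ are central
in $\wA$. The {\it quantum elementary abelian group} is
$$
  A=\wA/(X_1^\ell,\dots,X_m^\ell)=\Lambda\rtimes G,
  \qquad \Lambda=R/(X_1^\ell,\dots,X_m^\ell).
$$
It is a Hopf algebra with $\Delta(X_i)=X_i\ot 1+g_i\ot X_i$ and
$\Delta(g_i)=g_i\ot g_i$. The $A$-module $kG=A/(X_1,\dots,X_m)$ is the direct
sum of the simple $A$-modules, all of which are one-dimensional.

For $\ul=(\lambda_1,\dots,\lambda_m)\in k^m\setminus\{0\}$, consider the
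following elements of $\wA$:
$$
  h_i=g_1\cdots g_{i-1},\qquad
  \tau_{\ul}=\sum_{i=1}^m\lambda_iX_ih_i,\qquad
  f_{\ul}=\sum_{i=1}^m\lambda_i^\ell X_i^\ell,\qquad
  Z_i=X_i\,g_{i+1}\cdots g_m .
$$
Part (i) of the next lemma is \cite[Lem.~2.1]{PW}; we repeat the short argument.

\begin{lem}\label{lem:tau}
In $\wA$ we have:
\begin{itemize}
\item[(i)] $\tau_{\ul}^\ell=f_{\ul}$.
\item[(ii)] $Z_i$ commutes with $\tau_{\ul}$, and $Z_i^\ell=X_i^\ell$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $ba=qab$, then $(a+b)^\ell=a^\ell+b^\ell$ by the $q$-binomial theorem.
Since $(X_rh_r)(X_ih_i)=q(X_ih_i)(X_rh_r)$ for $r>i$, and
$(X_ih_i)^\ell=X_i^\ell$, the formula follows by induction on the number of
summands.

(ii) Put $\gamma=g_{i+1}\cdots g_m$. Moving $h_r$ past $X_i$, or $\gamma$ past
$X_r$, produces the same scalar: $q$ if $i<r$, and $1$ otherwise. Hence
$(X_rh_r)(X_i\gamma)=(X_i\gamma)(X_rh_r)$ for all $r$. Finally, $\gamma$
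commutes with $X_i$ and $\gamma^\ell=1$.
\end{proof}

Thus $\tau_{\ul}^\ell=0$ in $A$. On the other hand $\tau_{\ul}^{\ell-1}\neq 0$
in $A$, as one sees by choosing $j$ with $\lambda_j\neq0$ and setting $X_i=0$
for $i\neq j$. So $t\mapsto\tau_{\ul}$ identifies $k[t]/(t^\ell)$ with a
subalgebra $k\langle\tau_{\ul}\rangle$ of $A$, which depends only on the point
of $\PP$ defined by $\ul$. We denote this point by $\ul$ as well.

Let $g_i$ act on $\PP$ by multiplying the $i$th coordinate by $q$. Then
$g\tau_{\ul}g^{-1}=\tau_{g\cdot\ul}$, so the projectivity of an $A$-module over
$k\langle\tau_{\ul}\rangle$ depends only on the $G$-orbit of $\ul$.

\section{Rank varieties}

\begin{defn}[\cite{PW}]
The {\em rank variety} of a finitely generated $A$-module $M$ is
$$
  V_A^r(M)=\{\ul\in\PP\mid M \mbox{ is not projective over }
  k\langle\tau_{\ul}\rangle\}/G .
$$
\end{defn}

In this section we describe $V^r_A(M)$ by a test that involves only the
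commuting operators $X_i$.

A {\it differential space} is a vector space $C$ with a linear operator $d$
such that $d^2=0$. It is {\it acyclic} if its homology
$\coh(C)=\Ker d/\Ima d$ is zero. A short exact sequence of differential spaces
gives the usual exact triangle in homology. Applied to
$0\to C\stackrel{z}{\to}C\to C/zC\to0$, this yields the following lemma.

\begin{lem}\label{lem:quotient}
Let $z$ be an injective linear operator on a differential space $C$ that
commutes with $d$. Then $C/zC$ is acyclic if, and only if, $z$ is bijective on
$\coh(C)$. \qed
\end{lem}

Let $E$ be the exterior algebra on $e_1,\dots,e_m$. We also write $e_i$ for
left multiplication by $e_i$ on $E$, and $\partial_i$ for contraction with the
$i$th dual basis vector. These operators have square zero and anticommute,
except that $e_i\partial_i+\partial_ie_i=1$. For an $\wA$-module $N$, define
\begin{align*}
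  T_{\ul}(N)&=N\oplus N, &
     d(u,v)&=(\tau_{\ul}^{\ell-1}v,\ \tau_{\ul}u),\\
  K_{\ul}(N)&=E\ot N, &
     d&=\sum_{i=1}^m\bigl(e_i\ot X_i
        +\lambda_i^\ell\,\partial_i\ot X_i^{\ell-1}\bigr).
\end{align*}
Both are exact functors of $N$. In both cases
$$
  d^2=f_{\ul},
$$
by Lemma~\ref{lem:tau}(i) for $T_{\ul}$ and by the relations among the
$e_i,\partial_i$ for $K_{\ul}$. They are therefore differential spaces whenever
$f_{\ul}N=0$, and in particular when $N$ is an $A$-module.

The next lemma is the main step of the paper.

\begin{lem}\label{lem:reduce}
Suppose that $\lambda_j\neq0$, and let $i\neq j$. For every finitely generated
$A$-module $M$ there is a finitely generated $A$-module $M'$ such that:
\begin{itemize}
\item[(i)] $M'$ is annihilated by $X_i$, and by each $X_r$ with $r\neq j$ that
annihilates $M$.
\item[(ii)] For both $F=T_{\ul}$ and $F=K_{\ul}$, the space $F(M')$ is acyclic
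if, and only if, $F(M)$ is acyclic.
\end{itemize}
\end{lem}

\begin{proof}
Write $f=f_{\ul}$. Let $\mathfrak a$ be the ideal of $R$ with one generator for
each $r\neq i,j$, namely $X_r$ if $X_rM=0$, and $X_r^\ell$ otherwise. Put
$$
  U=(R/\mathfrak a)\rtimes G,\qquad B=U/fU .
$$
Here $R/\mathfrak a$ is a polynomial ring in $X_i,X_j$ over a finite
dimensional algebra, and $f$ is a polynomial in $X_j$ with invertible leading
coefficient $\lambda_j^\ell$. Therefore $f$ acts injectively on $U$, and $B$ is
a free $k[X_i]$-module of finite rank. As $M$ is a $B$-module, we may choose an
exact sequence of $B$-modules
\begin{equation}\label{eqn:syzygy}
  0\to N\to B^n\to M\to 0 .
\end{equation}
Since $G$ rescales $X_i$, the subspace $X_iN$ is a submodule of $N$. Set
$$
  M'=N/X_iN .
$$
This module is finite dimensional. It is annihilated by $\mathfrak a$, $X_i$
and $f$, and hence also by $X_j^\ell$. So it is an $A$-module satisfying (i).

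Let $F$ be either of the two functors. We first note that
$F(B)=F(U)/fF(U)$ is acyclic. Indeed, $d$ is injective on $F(U)$ because
$d^2=f$ is. If $x\in F(U)$ is a cycle modulo $f$, then $dx=fx'=d(dx')$ for some
$x'$, and so $x=dx'$.

Consequently the connecting map of (\ref{eqn:syzygy}) is an isomorphism
$$
  \coh(F(M))\cong\coh(F(N)).
$$
It commutes with multiplication by the central element $X_i^\ell$, which
therefore annihilates $\coh(F(N))$.

Now let $z=X_i$ if $F=K_{\ul}$, and $z=Z_i$ if $F=T_{\ul}$. Acting through $N$,
the element $z$ commutes with $d$ on $F(N)$; for $T_{\ul}$ this is
Lemma~\ref{lem:tau}(ii). As $z$ is $X_i$ times a group element and
$N\subset B^n$, it is injective on $N$ with image $X_iN$. Thus
$F(M')=F(N)/zF(N)$. By Lemma~\ref{lem:quotient}, this is acyclic exactly when
$z$ is bijective on $\coh(F(N))$. But $z^\ell=X_i^\ell$ acts there as zero, so
$z$ is bijective exactly when $\coh(F(N))=0$. This proves (ii).
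\end{proof}

\begin{prop}\label{prop:rank}
A finitely generated $A$-module $M$ is projective over
$k\langle\tau_{\ul}\rangle$ if, and only if, $K_{\ul}(M)$ is acyclic.
\end{prop}

\begin{proof}
The space $T_{\ul}(M)$ is acyclic if and only if
$\Ker\tau_{\ul}=\Ima\tau_{\ul}^{\ell-1}$ and
$\Ker\tau_{\ul}^{\ell-1}=\Ima\tau_{\ul}$ on $M$. This says that all Jordan
blocks of $\tau_{\ul}$ have size $\ell$, that is, $M$ is projective over
$k\langle\tau_{\ul}\rangle$. So we must show that $T_{\ul}(M)$ is acyclic if
and only if $K_{\ul}(M)$ is.

Choose $j$ with $\lambda_j\neq0$. Applying Lemma~\ref{lem:reduce} once for each
$i\neq j$, we may assume that $X_iM=0$ for all $i\neq j$. Then $\tau_{\ul}$
acts as $\lambda_jX_jh_j$, where $h_j$ is invertible and commutes with $X_j$.
Hence $T_{\ul}(M)$ is acyclic if and only if
\begin{equation}\label{eqn:onevar}
  \Ker X_j=\Ima X_j^{\ell-1}\quad\mbox{ and }\quad
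  \Ker X_j^{\ell-1}=\Ima X_j\quad\mbox{ on } M .
\end{equation}
The differential of $K_{\ul}(M)$ is now
$e_j\ot X_j+\lambda_j^\ell\,\partial_j\ot X_j^{\ell-1}$. So $K_{\ul}(M)$ is a
direct sum of copies of $M\oplus M$ with differential
$(u,v)\mapsto(\lambda_j^\ell X_j^{\ell-1}v,\,X_ju)$, one for each monomial in
the $e_i$ with $i\neq j$. It too is acyclic if and only if (\ref{eqn:onevar})
holds.
\end{proof}

\section{Support varieties}

We begin with the standard resolution of $k$. Let $P^{(i)}$ be the resolution
of $k$ over $k[X_i]/(X_i^\ell)$ that is free on generators $p_0,p_1,\dots$,
with $dp_s=X_ip_{s-1}$ for odd $s$ and $dp_s=X_i^{\ell-1}p_{s-1}$ for even
$s>0$. Let $g_i$ act on $p_s$ by $q$ if $s$ is odd, and trivially if $s$ is
even. By the K\"unneth formula,
$$
  P=P^{(1)}\ot\cdots\ot P^{(m)}=\bigoplus_{n\in\mathbb N^m}\Lambda p_n,
  \qquad p_n=p_{n_1}\ot\cdots\ot p_{n_m},
$$
is a resolution of $k$ by $A$-modules, the $i$th Taft algebra acting on the
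$i$th factor. It is a projective resolution, since each $\Lambda p_n$ is
induced from the semisimple algebra $kG$.

Let $\theta_i$ be the $A$-linear chain map on $P$ that lowers the index $n_i$
by $2$ (and is zero on $p_n$ if $n_i<2$). The complex $\Hom_A(P,k)$ has zero
differential and a basis dual to those $p_n$ with all $n_i$ even. As the
$\theta_i$ commute, it follows that
$$
  S:=\coh^*(A,k)=k[y_1,\dots,y_m],
$$
where $y_i$ is the class of degree $2$ represented by $\theta_i$. We use these
coordinates to identify the closed points of $\Proj S$ with $\PP$.

For $A$-modules $L$ and $M$, the ring $S$ acts on $\Ext^*_A(L,M)$ by cup
product. In terms of Yoneda composition,
\begin{equation}\label{eqn:cup}
  \zeta\cdot\beta=(\zeta\ot M)\circ\beta=\beta\circ(\zeta\ot L)
\end{equation}
(see \cite[Prop.~3.2.1]{Ben}). The second equality expresses the
bifunctoriality of $\ot$, and there is no sign since $S$ lies in even degrees.

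\begin{defn}
The {\em support variety} $V^c_A(M)\subset\PP$ of a finitely generated
$A$-module $M$ is the zero set of the homogeneous ideal
$\Ann_S\Ext^*_A(M,M)$.
\end{defn}

The following two lemmas are standard.

\begin{lem}\label{lem:simple}
$V^c_A(M)$ is also the zero set of $\Ann_S\Ext^*_A(kG,M)$.
\end{lem}

\begin{proof}
If $\zeta$ annihilates $\Ext^*_A(M,M)$, then
$\zeta\ot M=\zeta\cdot\mathrm{id}_M=0$, and so $\zeta$ annihilates
$\Ext^*_A(kG,M)$ by (\ref{eqn:cup}). Conversely, if $\zeta$ annihilates
$\Ext^*_A(kG,M)$, then it annihilates $\Ext^*_A(L,M)$ for each simple module
$L$. The long exact sequences arising from a composition series of $M$ in the
first variable then show that $\zeta^{\dim M}$ annihilates $\Ext^*_A(M,M)$.
\end{proof}

\begin{lem}\label{lem:complex}
As an $S$-module, $\Ext^*_A(kG,M)$ is the homology of
$$
  C=S\ot E\ot M,\qquad
  d=\sum_{i=1}^m\bigl(1\ot e_i\ot X_i+y_i\ot\partial_i\ot X_i^{\ell-1}\bigr).
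$$
In particular, it is finitely generated over $S$.
\end{lem}

\begin{proof}
Since $X_i$ annihilates $kG$, it acts on $P\ot kG$ as $X_i\ot1$. Thus $P\ot1$
is a $\Lambda$-subcomplex isomorphic to $P$, and
$$
  P\ot kG=\bigoplus_{g\in G}g(P\ot1)\cong A\ot_\Lambda P
$$
is a free resolution of $kG$ over $A$. So $\Ext^*_A(kG,M)$ is the homology of
$\Hom_A(P\ot kG,M)=\Hom_\Lambda(P,M)$. The class $y_i\ot kG$ is represented by
$\theta_i\ot1$, so by (\ref{eqn:cup}), $y_i$ acts by precomposition with
$\theta_i$.

For $a\in\mathbb N^m$, $b\in\{0,1\}^m$ and $u\in M$, identify
$y_1^{a_1}\cdots y_m^{a_m}\ot e_1^{b_1}\cdots e_m^{b_m}\ot u\in C$ with the
$\Lambda$-map that sends $p_{2a+b}$ to $u$ and all other $p_n$ to $0$. Then
precomposition with $\theta_i$ is multiplication by $y_i$. Precomposition with
the $i$th summand of the differential of $P$ raises the $i$th index by one,
with the sign $(-1)^{b_1+\cdots+b_{i-1}}$, and multiplies $u$ by $X_i$ if
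$b_i=0$, or by $X_i^{\ell-1}$ if $b_i=1$. This is the $i$th summand of $d$.
\end{proof}

\begin{prop}\label{prop:support}
Let $M$ be a finitely generated $A$-module. The point
$[\lambda_1^\ell:\cdots:\lambda_m^\ell]$ lies outside $V^c_A(M)$ if, and only
if, $K_{\ul}(M)$ is acyclic.
\end{prop}

\begin{proof}
Let $z_i=y_i-\lambda_i^\ell$ and $\mathfrak m=(z_1,\dots,z_m)\subset S$. By
Lemmas~\ref{lem:simple} and~\ref{lem:complex}, the point lies outside
$V^c_A(M)$ if and only if $\Ann_S\coh(C)\not\subset\mathfrak m$. Since
$\coh(C)$ is finitely generated, this means that the localization
$C_0=C_{\mathfrak m}$ is acyclic.

Put $C_i=C_{i-1}/z_iC_{i-1}$ for $1\leq i\leq m$. As $C_0$ is free of finite
rank over $S_{\mathfrak m}$, the element $z_i$ is injective on $C_{i-1}$, and
$\coh(C_{i-1})$ is a finitely generated $S_{\mathfrak m}$-module. By
Lemma~\ref{lem:quotient} and Nakayama's Lemma, $C_i$ is acyclic if and only if
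$C_{i-1}$ is. Finally, $C_m=K_{\ul}(M)$.
\end{proof}

\section{Identification of varieties}

Let $P'$ be the periodic resolution of $k$ over $k[t]/(t^\ell)$, constructed
like $P^{(i)}$, with generators $p'_s$. The even cohomology of $k[t]/(t^\ell)$
is a polynomial ring $k[y]$, where $y$ is dual to $p'_2$. Restriction along
$t\mapsto\tau_{\ul}$ gives an algebra map $\tau_{\ul}^*:S\to k[y]$. The
comparison map of \cite{PW} is defined by $\Psi(\ul)=\Ker(\tau_{\ul}^*)$.

\begin{lem}\label{lem:psi}
We have $\tau_{\ul}^*(y_i)=\lambda_i^\ell y$. Consequently
$\Psi(\ul)=[\lambda_1^\ell:\cdots:\lambda_m^\ell]$, and $\Psi$ induces a
homeomorphism $\PP/G\to\PP$.
\end{lem}

\begin{proof}
Regard $P^{(i)}$ as a complex of $A$-modules on which $X_r$ acts by $0$ and
$g_r$ by $1$ for $r\neq i$. The augmentations of the other factors give an
$A$-linear chain map $P\to P^{(i)}$, which shows that $y_i$ is the class of the
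extension
$$
  0\to k\longrightarrow P^{(i)}_1\stackrel{d}{\longrightarrow}P^{(i)}_0
  \longrightarrow k\to0,
$$
whose first map sends $1$ to $X_i^{\ell-1}p_1$. On these modules $\tau_{\ul}$
acts as $\lambda_iX_i$. Hence the identity of $k$ lifts to a map from $P'$ to
the restricted extension, given by
$$
  p'_0\mapsto p_0,\qquad p'_1\mapsto\lambda_ip_1,\qquad
  p'_2\mapsto\lambda_i^\ell\in k .
$$
Thus $\tau_{\ul}^*(y_i)=\lambda_i^\ell y$, and $\Ker(\tau_{\ul}^*)$ is the
homogeneous ideal of the point $[\lambda_1^\ell:\cdots:\lambda_m^\ell]$.

The $\ell$th power map on $\PP$ is a morphism of projective varieties, so it is
continuous and closed. Since $k$ is algebraically closed and $q$ is a primitive
$\ell$th root of unity, it is surjective and its fibers are the $G$-orbits.
This gives the last statement.
\end{proof}

\begin{thm}[Pevtsova--Witherspoon]\label{thm:main}
For every finitely generated $A$-module $M$,
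$$
  \Psi(V^r_A(M))=V^c_A(M).
$$
In particular, $\Psi$ restricts to a homeomorphism from the rank variety of $M$
to its support variety.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:rank}, the orbit of $\ul$ lies in $V^r_A(M)$ if and
only if $K_{\ul}(M)$ is not acyclic. By Proposition~\ref{prop:support} and
Lemma~\ref{lem:psi}, this holds if and only if $\Psi(\ul)\in V^c_A(M)$. Since
$\Psi:\PP/G\to\PP$ is a homeomorphism, the theorem follows.
\end{proof}

We recover the analogue of Dade's Lemma, \cite[Thm.~3.4]{PW}, as a consequence.

\begin{cor}
A finitely generated $A$-module $M$ is projective if, and only if,
$V^r_A(M)=\emptyset$.
\end{cor}

\begin{proof}
By the theorem we may replace $V^r_A(M)$ by $V^c_A(M)$, which is clearly empty
if $M$ is projective. Conversely, if it is empty, then Lemmas~\ref{lem:simple}
and~\ref{lem:complex} show that $\Ext^n_A(kG,M)=0$ for large $n$. So $M$ has
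finite injective dimension. A finite dimensional Hopf algebra is
self-injective, and therefore $M$ is projective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av} L.~L.~Avramov, {\em Modules of finite virtual projective
dimension}, Invent. Math. 96 (1989), 71--101.

\bibitem{AB} L.~L.~Avramov and R.-O.~Buchweitz, {\em Support varieties and
cohomology over complete intersections}, Invent. Math. 142 (2000), 285--318.

\bibitem{AI} L.~L.~Avramov and S.~B.~Iyengar, {\em Restricting homology to
hypersurfaces}, in Geometric and Topological Aspects of the Representation
Theory of Finite Groups, Springer, 2018; arXiv:1803.06715.

\bibitem{AS} G.~S.~Avrunin and L.~L.~Scott, {\em Quillen stratification for
modules}, Invent. Math. 66 (1982), 277--286.

\bibitem{Ben} D.~J.~Benson, {\em Representations and Cohomology I}, Cambridge
University Press, 1991.

\bibitem{BEH} D.~J.~Benson, K.~Erdmann, and M.~Holloway, {\em Rank varieties
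for a class of finite-dimensional local algebras}, J. Pure Appl. Algebra 211
(2007), 497--510.

\bibitem{BE} P.~A.~Bergh and K.~Erdmann, {\em The Avrunin--Scott theorem for
quantum complete intersections}, J. Algebra 322 (2009), 479--488.

\bibitem{C} J.~F.~Carlson, {\em The varieties and the cohomology ring of a
module}, J. Algebra 85 (1983), 104--143.

\bibitem{Co} N.~Courts, {\em Representations and Support Theory for Bosonized
Quantum Complete Intersections}, Ph.D. thesis, University of Washington, 2022.

\bibitem{E} D.~Eisenbud, {\em Homological algebra on a complete intersection,
with an application to group representations}, Trans. Amer. Math. Soc. 260
(1980), 35--64.

\bibitem{NP} C.~Negron and J.~Pevtsova, {\em Support for integrable Hopf
algebras via noncommutative hypersurfaces}, arXiv:2005.02965.

\bibitem{PW} J.~Pevtsova and S.~Witherspoon, {\em Varieties for modules of
quantum elementary abelian groups}, Algebr. Represent. Theory 12 (2009),
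567--595; arXiv:math/0603409. Numbering refers to the version of March 2006.

\bibitem{Q} D.~Quillen, {\em The spectrum of an equivariant cohomology ring I,
II}, Ann. of Math. 94 (1971), 549--572, 573--602.

\end{thebibliography}

\end{document}
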